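# A one-page proof of the shadowing lemma for virtually nilpotent groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Osipov and Tikhomirov showed that a uniformly continuous action of a finitely generated virtually nilpotent group is topologically Anosov as soon as one of its elements is. We give a short direct proof of this theorem in its full generality. We shadow along the given element only, and show that the resulting points already form an orbit of the whole group. We also show that the algebraic property used in the proof is necessary, which characterizes the pairs (group, element) for which the theorem holds.

## 1. Introduction

### The theorem

Let $G$ be a group with a finite symmetric generating set $S$, acting by homeomorphisms on a metric space $(\Omega,\operatorname{dist})$. We write $hx$ for the image of $x\in\Omega$ under $h\in G$. The following definitions are those of [OT].

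The action is *uniformly continuous* if every generator, and hence every element of $G$, acts by a uniformly continuous map. A *$d$-pseudotrajectory in $V\subset\Omega$* is a map $y:G\to V$ such that
$$\operatorname{dist}(s\,y(q),\,y(sq))<d\qquad(s\in S,\ q\in G).$$
It is *$\varepsilon$-shadowed* by $x\in\Omega$ if $\operatorname{dist}(qx,y(q))<\varepsilon$ for all $q\in G$.

A uniformly continuous action is *topologically Anosov* with respect to a pair $(U,V)$ of subsets of $\Omega$ if the following hold.

* **(TA1)** For some $\gamma>0$, the set $U$ contains the $\gamma$-neighbourhood of $V$.
* **(TA2)** *Shadowing on $V$.* For every $\varepsilon>0$ there is $d>0$ such that every $d$-pseudotrajectory in $V$ is $\varepsilon$-shadowed by some point of $\Omega$.
* **(TA3)** *Expansivity on $U$.* There is $\Delta>0$ such that $x=x'$ whenever $qx,qx'\in U$ and $\operatorname{dist}(qx,qx')<\Delta$ for all $q\in G$.

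An element $g\in G$ is called topologically Anosov if the $\mathbb Z$-action $(k,x)\mapsto g^kx$, with generators $\pm1$, is topologically Anosov. A group is *virtually nilpotent* if it has a nilpotent normal subgroup of finite index.

**Theorem 1** (Osipov–Tikhomirov [OT, Theorem 1]). *Let a finitely generated virtually nilpotent group $G$ act uniformly continuously on a metric space $\Omega$. If some $g\in G$ is topologically Anosov with respect to $(U,V)$, then so is the action of $G$.*

The space need not be compact or complete, and the sets $U,V$ need not be invariant.

### Previous proofs

Pilyugin and Tikhomirov [PT] proved the result for $\mathbb Z^p$. The general case is due to Osipov and Tikhomirov [OT], who also showed that it fails for solvable Baumslag–Solitar groups. Chung and Lee [CL, §2] present the same argument for compact spaces and deduce topological stability. I know of no other proof of Theorem 1.

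In the numbering of the arXiv text of [OT], that argument has six ingredients.

1. Shadowing does not depend on the generating set (Proposition 1).
2. The Anosov property passes from a finitely generated normal subgroup to the whole group (Lemma 1).
3. If $G$ is nilpotent of class $r>1$, then $\langle [G,G],g\rangle$ is normal and has class less than $r$ (Proposition 2).
4. Subgroups of finitely generated virtually nilpotent groups are finitely generated (quoted in Remark 1).
5. An induction on the class establishes shadowing for each group in a chain of subgroups (Lemma 2).
6. The Anosov property passes from $g$ to a power $g^m$, which reduces the virtually nilpotent case to the nilpotent one.

### What is new

Section 2 proves Theorem 1 from the definitions, without quoting any result. It constructs a single candidate orbit and considers the subgroup $H$ of elements with respect to which that candidate is equivariant. One estimate gives the rule
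$$h^{-1}g^mh\in H\ \Longrightarrow\ h\in H,$$
and one commutator identity then gives $H=G$.

Ingredients 3–6 are not needed. We never change generators or prove shadowing for an intermediate subgroup, and what remains of ingredients 1 and 2 is one line each. Nilpotent and virtually nilpotent groups are treated together. Avoiding ingredient 6 also closes a small gap, since that assertion is false for general pairs $(U,V)$; see the remark after the proof.

Section 3 is not needed for Theorem 1. It shows that the same proof works for every pair $(G,g)$ for which the statement is true. To my knowledge this characterization is new.

Shadowing along cosets and then using uniqueness of the shadowing point is the idea of [OT, Lemma 1]. Obtaining equivariance from uniqueness goes back at least to Walters [W]. Extending an identity from a subgroup by a weak form of normality is familiar from Popa's work on cocycles [P]. The iteration in Step 4 below is a form of the classical Engel condition.

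## 2. Proof of Theorem 1

Conditions (TA1) and (TA3) pass immediately from $g$ to $G$. Suppose that (TA2) fails for $G$. Then there are $\varepsilon>0$ and, for each $n\ge1$, a $\frac1n$-pseudotrajectory $y_n:G\to V$ that is not $\varepsilon$-shadowed by any point.

For points of $\Omega$ depending on $n$, on $q\in G$ and on $k\in\mathbb Z$, write $\approx$ if their distance tends to $0$ as $n\to\infty$, **uniformly in $q$ and $k$**. All other letters are held fixed. This is an equivalence relation. By uniform continuity, it is preserved when a fixed element of $G$ is applied to both sides.

**Step 1. The candidate orbit.** For every fixed $h\in G$,
$$h\,y_n(q)\approx y_n(hq).\tag{1}$$
Indeed, this holds for $h\in S$, and it passes to products because $hh'y_n(q)\approx h\,y_n(h'q)\approx y_n(hh'q)$.

By (1) with $h=g^{\pm1}$, the sequences $(y_n(g^kq))_{k\in\mathbb Z}$ are pseudotrajectories of $g$ in $V$ whose errors tend to $0$ uniformly in $q$. Since $g$ has shadowing on $V$, there are points $x_n(q)\in\Omega$ with
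$$g^kx_n(q)\approx y_n(g^kq).\tag{2}$$
In particular, $x_n(q)\approx y_n(q)$.

Put
$$H_n=\{h\in G:\ h\,x_n(q)=x_n(hq)\text{ for all }q\in G\},$$
and let $H$ be the set of elements that lie in $H_n$ for all large $n$. Each $H_n$ is a subgroup, and therefore so is $H$.

*It suffices to prove that $H=G$.* In that case, as $S$ is finite, for large $n$ we have $S\subset H_n$ and hence $H_n=G$. Thus $q\,x_n(e)=x_n(q)\approx y_n(q)$. So $x_n(e)$ $\varepsilon$-shadows $y_n$ for large $n$, a contradiction.

**Step 2. A test for membership in $H$.** An element $h$ lies in $H$ provided that
$$g^kh\,x_n(q)\approx y_n(g^khq).\tag{3}$$
Indeed, (2) also gives $g^kx_n(hq)\approx y_n(g^khq)$. So, for large $n$ and all $q$, the $g$-orbits of $h\,x_n(q)$ and $x_n(hq)$ stay at distance less than $\min(\gamma,\Delta/2)$ from the same sequence in $V$, where $\gamma,\Delta$ are the constants for $g$. Both orbits therefore lie in $U$ and stay less than $\Delta$ apart. Expansivity of $g$ gives $h\,x_n(q)=x_n(hq)$.

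For $h=g$, condition (3) is (2) with $k+1$ in place of $k$. Hence $g\in H$.

**Step 3. The rule.** For all $h\in G$ and $m\ge1$,
$$h^{-1}g^mh\in H\ \Longrightarrow\ h\in H.\tag{4}$$
To see this, suppose that $a=h^{-1}g^mh\in H$. For large $n$, the subgroup $H_n$ contains $a$ and hence all its powers. For each fixed $j\in\{0,\dots,m-1\}$ and large $n$, we therefore have
$$g^jh\,a^kx_n(q)\;=\;g^jh\,x_n(a^kq)\;\approx\;g^jh\,y_n(a^kq)\;\approx\;y_n(g^jh\,a^kq).$$
Here we used $x_n\approx y_n$, and then (1) for the fixed element $g^jh$. Since $g^jh\,a^k=g^{j+mk}h$, these $m$ relations together are exactly (3). So $h\in H$.

**Step 4. Nilpotency.** Let $N$ be a nilpotent normal subgroup of finite index in $G$, and choose $m\ge1$ with $u=g^m\in N$. Let $N_1=N$ and $N_{i+1}=[N,N_i]$, so that $N_{r+1}=\{e\}$ for some $r$. Define $T:G\to G$ by $T(h)=h^{-1}uh$.

By normality, $T(G)\subset N=uN_1$. For $c\in N_i$,
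$$T(uc)=c^{-1}uc=u\,(u^{-1}c^{-1}uc)\in uN_{i+1}.$$
Hence $T^{r+1}(h)=u\in H$ for every $h\in G$. Rule (4) says that $T(h)\in H$ implies $h\in H$. Applying it $r+1$ times gives $H=G$. $\qquad\blacksquare$

**Remark (powers).** The proof in the arXiv text of [OT] uses the assertion that a power of a topologically Anosov map is topologically Anosov. This is true when $U=V=\Omega$, but not for an arbitrary pair.

For example, take $\Omega=\mathbb R$, $f(x)=-x$, $U=(1,4)$ and $V=(2,3)$. No orbit of $f$ stays in $U$, and no $1$-pseudotrajectory stays in $V$. So $f$ is topologically Anosov with respect to $(U,V)$, whereas $f^2=\mathrm{id}$ is not expansive on $U$.

The proof above uses shadowing and expansivity only for $g$ itself, so it establishes Theorem 1 exactly as stated.

## 3. The exact scope of the argument

Call a subgroup $H\le G$ *$g$-closed* if it contains $g$ and satisfies (4) for all $h\in G$ and $m\ge1$. Now $h^{-1}g^mh\in H$ is equivalent to $g^mhH=hH$. So $H$ is $g$-closed exactly when $g$ fixes the coset $H$ and has no other periodic point in $G/H$.

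**Theorem 2.** *For a finitely generated group $G$ and an element $g\in G$, the following are equivalent.*

*(a) For every uniformly continuous action of $G$ on a metric space and every pair $(U,V)$, if $g$ is topologically Anosov with respect to $(U,V)$, then so is the action.*

*(b) The only $g$-closed subgroup of $G$ is $G$ itself.*

*Proof.* Steps 1–3 do not use virtual nilpotency, and they show that the subgroup $H$ defined there is $g$-closed. Hence (b) implies (a).

Conversely, let $H\ne G$ be $g$-closed. We construct an action that violates (a).

*The space.* Put $X=G/H$, with base point $o=H$. Then $go=o$, and every other $g$-orbit in $X$ is infinite. In particular, $X$ is infinite. For $\xi\in X$, let $|\xi|$ be the least length of a word in $S$ that carries $o$ to $\xi$. Then $|s\xi|\le|\xi|+1$ for $s\in S$. Since $S$ is finite, $|\cdot|$ is unbounded on every infinite subset of $X$.

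Let
$$\Omega=\{1,2,\dots\}\times G\times X,\qquad h(n,q,\xi)=(n,hq,h\xi).$$
Call the sets $\{(n,q)\}\times X$ *fibres*. Points in different fibres are declared to be at distance $1$. For $\xi\ne\xi'$, put
$$\operatorname{dist}\big((n,q,\xi),(n,q,\xi')\big)=\min\Big\{1,\ \frac{\max(|\xi|,|\xi'|)}{n}\Big\}.$$
This is an ultrametric. Within a fibre, the ultrametric inequality is immediate from the formula. For three points not all in one fibre, at least two of the three distances take the maximal value $1$.

If $\xi\ne\xi'$, then $\max(|\xi|,|\xi'|)\ge1$, so applying a generator at most doubles this maximum. Thus every generator is $2$-Lipschitz, and the action is uniformly continuous. Take $U=\Omega$ and $V=\{1,2,\dots\}\times G\times\{o\}$.

*The element $g$ is topologically Anosov.* Condition (TA1) is trivial. The set $V$ is $g$-invariant, and its distinct points are at distance $1$. So every $1$-pseudotrajectory of $g$ in $V$ is an orbit, which gives (TA2).

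For (TA3), take $\Delta=1$. It suffices to consider two distinct points in one fibre. One of them is $(n,q,\xi)$ with $\xi\neq o$. The $g$-orbit of $\xi$ is infinite, so $|g^k\xi|\ge n$ for some $k$. The images of the two points under $g^k$ are then at distance $1$.

*The action does not have shadowing on $V$.* Put $y_n(q)=(n,q,o)$. Then
$$\operatorname{dist}(s\,y_n(q),y_n(sq))=\operatorname{dist}\big((n,sq,so),(n,sq,o)\big)\le 1/n,$$
so $y_n$ is a $\frac2n$-pseudotrajectory in $V$. A point $x$ that $1$-shadows $y_n$ must lie in the fibre of $y_n(e)$, say $x=(n,e,\xi)$. Since $G$ acts transitively on the infinite set $X$, there is $q\in G$ with $|q\xi|\ge n$. Then $\operatorname{dist}(qx,y_n(q))=1$. Hence no $y_n$ is $1$-shadowed, and (a) fails. $\qquad\blacksquare$

Statement (a) ranges over all metric spaces and all pairs $(U,V)$, as Theorem 1 does. I make no claim that (b) is necessary if one allows only compact spaces, or only $U=V=\Omega$.

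**Examples.**

1. Step 4 uses finite index only to find a power of $g$ in $N$. So (a) holds whenever a positive power of $g$ lies in a nilpotent normal subgroup of $G$. That subgroup may have infinite index and need not be finitely generated.

2. Let $G=BS(1,n)=\langle a,b\mid ba=a^nb\rangle$ with $n\ge2$. Since $bab^{-1}=a^n$, every $a$-closed subgroup contains $b$. So (a) holds for $g=a$.

   On the other hand, $G$ acts on $\mathbb Z[1/n]$ by $a(t)=t+1$ and $b(t)=nt$, and $0$ is the only periodic point of $b$. The stabilizer of $0$ is therefore a proper $b$-closed subgroup. So (a) fails for $g=b$, in agreement with [OT, Theorem 2(i)].
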